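\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{All Local Conservation Laws of the Discrete Korteweg--de Vries Equation and the Other Adler--Bobenko--Suris Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local conservation laws of every equation in the Adler--Bobenko--Suris list are classified, with no bound on the number of points and with arbitrary dependence on the lattice coordinates. Each is equivalent to a combination of three-point laws, members of the two Gardner hierarchies, and one five-point law that is linear in the coordinates. In particular, the discrete Korteweg--de Vries equation has exactly $2n+3$ independent conservation laws on $2n+1$ points, for every $n\ge2$. The proof shrinks a conservation law one column at a time and needs no computer algebra.
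\end{abstract}

\section{Introduction}

Hydon's direct method \cite{Hy} finds the conservation laws of a partial difference equation on a prescribed set of points. Rasin and Hydon \cite{RH05} applied it to the discrete Korteweg--de Vries equation (dKdV),
\[
(u_{k+1,l+1}-u_{k,l})(u_{k+1,l}-u_{k,l+1})=1 .
\]
They showed that there are four three-point laws and three further five-point laws, and left the case of seven or more points open. For each equation in the Adler--Bobenko--Suris (ABS) list \cite{ABS03}, they later found all three-point laws and three five-point laws \cite{RH07}. Infinite hierarchies have since been constructed by the Gardner method \cite{RS,Ra}, and from recursion operators \cite{MWX}, symmetries \cite{Xe} and Lax pairs \cite{ZCS}. For dKdV, their members were shown to be distinct in \cite{RS,GH}. These results give lower bounds on the number of conservation laws. To our knowledge no matching upper bound has been published, and the possibility of further laws is raised in \cite{RS}.

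Here we prove that there are no further local laws. The ABS equations have the form
\begin{equation}\label{eq}
Q(u,y,v,w;\alpha,\beta)=0,\qquad (u,y,v,w)=(u_{k,l},u_{k+1,l},u_{k,l+1},u_{k+1,l+1}),
\end{equation}
where $Q$ is one of the following polynomials:
\begin{align*}
\text{H1: }&(u-w)(y-v)+\beta-\alpha,\\
\text{H2: }&(u-w)(y-v)+(\beta-\alpha)(u+y+v+w)+\beta^2-\alpha^2,\\
\text{H3: }&\alpha(uy+vw)-\beta(uv+yw)+\delta(\alpha^2-\beta^2),\\
\text{Q1: }&\alpha(u-v)(y-w)-\beta(u-y)(v-w)+\delta\alpha\beta(\alpha-\beta),\\
\text{Q2: }&\alpha(u-v)(y-w)-\beta(u-y)(v-w)+\alpha\beta(\alpha-\beta)(u+y+v+w-\alpha^2+\alpha\beta-\beta^2),\\
\text{Q3: }&\sin\alpha\,(uy+vw)-\sin\beta\,(uv+yw)-\sin(\alpha-\beta)(uw+yv-\delta\sin\alpha\sin\beta),\\
\text{Q4: }&\sn\alpha\,(uy+vw)-\sn\beta\,(uv+yw)-\sn(\alpha-\beta)\big(uw+yv-\sn\alpha\sn\beta\,(1+\varkappa^2uyvw)\big).
\end{align*}
The parameters are constants. We assume $\alpha\ne\beta$ for H1 and H2, $\alpha\beta(\alpha^2-\beta^2)\ne0$ for H3, $\alpha\beta(\alpha-\beta)\neq0$ for Q1 and Q2, and $\sin\alpha\sin\beta\sin(\alpha-\beta)\ne0$ for Q3. For Q4, written in Hietarinta's form \cite{Hi}, the modulus satisfies $\varkappa^2\ne0,1$, and $\sn\alpha$, $\sn\beta$, $\sn(\alpha-\beta)$ are finite and nonzero. Equation dKdV is H1 with $\beta-\alpha=1$. The two remaining equations of \cite{ABS03}, A1 and A2, become Q1 and Q3 (with $\delta=0$) under $u\mapsto(-1)^{k+l}u$ and $u\mapsto u^{(-1)^{k+l}}$ respectively, so they are covered too.

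To allow logarithms and other multivalued expressions, we work near a fixed solution. We require that $Q_uQ_yQ_vQ_w\ne0$ on each face, and that $u_{k+1,l}\ne u_{k-1,l}$ and $u_{k,l+1}\ne u_{k,l-1}$ everywhere; generic initial data give such a solution. A \emph{function} is a holomorphic germ, at this solution, of a function of finitely many $u_{i,j}$, restricted to solutions of \eqref{eq}. (If the equation and the solution are real, the same proofs apply to $C^\infty$ germs.) A function \emph{lives on} a rectangle in $\mathbb Z^2$ if it can be expressed through the values of $u$ there. A family of functions $f_{k,l}$ is \emph{local} if $f_{k,l}$ lives on $[k-s,k+s]\times[l-s,l+s]$, with $s$ independent of $k$ and $l$. The dependence on $k,l$ is otherwise arbitrary.

The divergence of a pair $(F,G)$ of local families is
\begin{equation}\label{div}
D_{k,l}=F_{k+1,l}-F_{k,l}+G_{k,l+1}-G_{k,l},
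\end{equation}
and the pair is a \emph{conservation law} if $D=0$. A law is \emph{trivial} if
\begin{equation}\label{triv}
F_{k,l}=f_{k,l+1}-f_{k,l},\qquad G_{k,l}=f_{k,l}-f_{k+1,l}
\end{equation}
for a local family $f$. Two laws are \emph{equivalent} if their difference is trivial. We say that a pair has \emph{type} $(M,N)$, where $M,N\ge1$, if
\[
F_{k,l}\ \text{lives on}\ [k,k+M-1]\times[l,l+N],\qquad G_{k,l}\ \text{lives on}\ [k,k+M]\times[l,l+N-1].
\]
Let $\CL(M,N)$ be the space of equivalence classes that contain a law of this type. A law of type $(n,n)$ is called a \emph{$(2n+1)$-point law}, because its divergence is determined by the values on a staircase of $2n+1$ points. For $n=1,2$ this agrees with \cite{RH05}, up to a translation.

\begin{theorem}\label{main}
For each ABS equation, every conservation law is equivalent to one of some type $(M,N)$, and
\[
\CL(M,N)=\CL(1,1)\oplus\langle\cC_0,\dots,\cC_{M-2}\rangle\oplus\langle\bar\cC_0,\dots,\bar\cC_{N-2}\rangle\oplus\langle\cC_*\rangle ,
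\]
where the last summand is present only if $M,N\ge2$. Here $\cC_n$ and $\bar\cC_n$ are the horizontal and vertical Gardner laws \eqref{gardner}, and $\cC_*$ is the five-point law \eqref{star}. All of these are linearly independent modulo $\CL(1,1)$.
\end{theorem}

The three-point laws, which make up $\CL(1,1)$, are listed in \cite{RH05,RH07}. We do not rederive those lists, and the proof of the theorem does not use them. The laws named in the theorem also come from the earlier work; the new assertion is their completeness. Our use of the derivatives with respect to the outermost variables follows the symmetry approach \cite{LY,MWX}.

\section{The determining equation}

Each $Q$ is affine in every variable. Define the biquadratic polynomials
\[
h(u,y)=Q_vQ_w-QQ_{vw},\qquad g(u,v)=Q_yQ_w-QQ_{yw},\qquad d(u,w)=Q_yQ_v-QQ_{yv}.
\]
Direct calculation gives
\[
\begin{array}{ll}
\text{H1: } h=\alpha-\beta, & \text{Q1: } h=\beta(\alpha-\beta)\{(u-y)^2-\delta\alpha^2\},\\
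\text{H2: } h=2(\alpha-\beta)(u+y+\alpha), & \text{Q2: } h=\beta(\alpha-\beta)\{(u-y)^2-2\alpha^2(u+y)+\alpha^4\},\\
\text{H3: } h=(\beta^2-\alpha^2)(uy+\delta\alpha),\quad & \text{Q3: } h=\sin\beta\sin(\alpha-\beta)\{u^2+y^2-2uy\cos\alpha-\delta\sin^2\alpha\},
\end{array}
\]
and for Q4, $h=\sn\beta\sn(\alpha-\beta)P_\alpha(u,y)$, where
\[
P_\alpha(u,y)=u^2+y^2-2uy\cn\alpha\dn\alpha-\sn^2\!\alpha\,(1+\varkappa^2u^2y^2).
\]
We use only the following properties of the list.
\begin{itemize}
\itemsep=0pt
\item[(P1)] $Q(u,y,v,w)=Q(y,u,w,v)=Q(v,w,u,y)$, and $Q$ changes sign under $y\leftrightarrow v$, $\alpha\leftrightarrow\beta$.
\item[(P2)] The equation is consistent around the cube \cite{ABS03,ABS09}. Its coefficients are meromorphic functions of each parameter on $\mathbb C$.
\item[(P3)] At $\beta=\alpha$, $Q$ is a nonzero constant multiple of $(u-w)(y-v)$. The polynomial $h\neq0$ depends on $\beta$ only through a scalar factor, which has a simple zero at $\beta=\alpha$.
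\item[(P4)] $d$ has degree two in each variable, and there is no $x_0\in\mathbb C$ with $d(\,\cdot\,,x_0)\equiv0$.
\end{itemize}
To check (P4), note that for all equations except Q4 the coefficient of $u^2$ in $d$ is a nonzero constant, namely the product of the coefficients of $uy$ and $uv$ in $Q$. For Q4, $d=-\sn\alpha\sn\beta\,P_{\alpha-\beta}(u,w)$, and the three coefficients of this quadratic in $u$ have no common zero because $\varkappa^2\ne1$.

By (P1), every statement has reflected versions ($k\mapsto-k$ or $l\mapsto-l$) and a transposed version ($k\leftrightarrow l$, $F\leftrightarrow G$, $\alpha\leftrightarrow\beta$). Transposed objects carry a bar. Also $h$, $g$, $d$ are symmetric, and on solutions
\begin{equation}\label{prod}
\begin{aligned}
h(u,y)&=Q_vQ_w,& g(u,v)&=Q_yQ_w,& d(u,w)&=Q_yQ_v,\\
h(v,w)&=Q_uQ_y,& g(y,w)&=Q_uQ_v,& d(y,v)&=Q_uQ_w .
\end{aligned}
\end{equation}

A pair whose divergence depends only on $k,l$ becomes a law when a function of $k,l$ is added to $F$, and laws that depend only on $k,l$ are trivial. So additive constants, including branches of logarithms, can be ignored. Translating a law by one step changes it by \eqref{triv} with $f=-G$ or $f=F$. Hence every law is equivalent to one of some type $(M,N)$.

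The values on a \emph{cross}, that is, one row and one column of a rectangle, are coordinates on the solutions in that rectangle. Using the cross through a common point, we see that a function which lives on two intersecting rectangles lives on their intersection.

For a function that lives on columns $\le b$, let $\partial^+_{b,l}$ be the derivative with respect to $u_{b,l}$ with all columns $<b$ held fixed. It vanishes exactly when column $b$ is not needed. For a function that lives on columns $\ge a$, define $\partial^-_{a,l}$ in the same way, with all columns $>a$ held fixed. On the face \eqref{eq}, put
\[
\mu_{k,l}=-Q_y/Q_w,\qquad \nu_{k,l}=-Q_u/Q_v .
\]
Then
\begin{equation}\label{rows}
\partial^+_{b,l}=\mu_{b-1,l}\,\partial^+_{b,l+1},\qquad \partial^-_{a,l}=\nu_{a,l}\,\partial^-_{a,l+1}.
\end{equation}
If $b-a\ge2$, these are partial derivatives for a cross with an interior column, so they commute.

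Write
\[
h_{k,l}=h(u_{k,l},u_{k+1,l}),\qquad \Delta_{k,l}=u_{k+1,l}-u_{k-1,l},\qquad r_{k,l}=h_{k-1,l}/\Delta_{k,l}^2 .
\]
Let $T_{k,l}$ be the M\"obius map $y\mapsto w$ defined by \eqref{eq} for fixed $u,v$. By (P1), it also maps $u_{k-1,l}$ to $u_{k-1,l+1}$. Its derivatives at $u_{k+1,l}$ and $u_{k-1,l}$ are $\mu_{k,l}$ and $\nu_{k-1,l}$. Every M\"obius map satisfies
\begin{equation}\label{mob}
T'(y)T'(x)=\frac{(T(y)-T(x))^2}{(y-x)^2}.
\end{equation}
From \eqref{prod} and \eqref{mob} we obtain the first two of the identities
\begin{equation}\label{ids}
\mu_{k,l}\nu_{k,l}=\frac{h_{k,l+1}}{h_{k,l}},\qquad
\mu_{k,l}\nu_{k-1,l}=\frac{\Delta_{k,l+1}^2}{\Delta_{k,l}^2},\qquad
r_{k,l+1}\mu_{k,l}=r_{k,l}\mu_{k-1,l},
\end{equation}
and the third follows from them. Consequently, for $M\ge2$, the function
\[
W^M_{k,l}=\Delta_{k+1,l}^{-2}\,r_{k+2,l}\cdots r_{k+M-1,l}
\]
satisfies $\nu_{k,l}\mu_{k+M-1,l}W^M_{k,l+1}=W^M_{k,l}$. We define the \emph{leading coefficient} of a pair of type $(M,N)$, $M\geq2$, by
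\[
c_{k,l}=\frac{\partial^-_{k,l}\partial^+_{k+M,l}G_{k,l}}{W^M_{k,l}} .
\]
The operator $\partial^-_{k,l}\partial^+_{k+M,l}$ annihilates both $F$ terms in \eqref{div}. By \eqref{rows}, what remains is the determining equation
\begin{equation}\label{det}
c_{k,l+1}-c_{k,l}=\frac{\partial^-_{k,l}\partial^+_{k+M,l}D_{k,l}}{W^M_{k,l}} .
\end{equation}

\begin{lemma}\label{lower}
Let $(F,G)$ have type $(M,N)$, with $M\ge2$ and zero leading coefficient. Suppose that $D_{k,l}$ lives on columns $[k,k+M-1]$ for all $k,l$. Then adding a trivial law gives a pair of type $(M-1,N)$. The family $f$ in \eqref{triv} can be chosen so that $f_{k,l}$ lives on $[k,k+M-1]\times[l,l+N-1]$.
\end{lemma}

\begin{proof}
Since its mixed derivative vanishes, $G_{k,l}=G'_{k,l}+G''_{k,l}$, where $G'_{k,l}$ does not involve column $k+M$ and $G''_{k,l}$ does not involve column $k$. Add \eqref{triv} with $f_{k,l}=G''_{k-1,l}$. The type $(M,N)$ is preserved, and the new $G_{k,l}$ lives on columns $[k,k+M-1]$. By \eqref{div}, so does the new $F_{k+1,l}$. As it also lives on $[k+1,k+M]$, it lives on $[k+1,k+M-1]$.
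\end{proof}

We shall also use the fact that, for any law $(F,G)$ and any constants $a_k$,
\begin{equation}\label{weight}
\text{the pair }(a_{k-1}F_{k,l},\,a_kG_{k,l})\text{ has divergence }(a_k-a_{k-1})F_{k,l}.
\end{equation}

\section{Conservation laws on a line}\label{line}

We recall the Gardner construction \cite{RS,Ra}, in a form that shows the dependence on the outermost variables. By (P2), the B\"acklund equations
\begin{equation}\label{BT}
Q(u_{k,l},u_{k+1,l},z_{k,l},z_{k+1,l};\alpha,\lambda)=0,\qquad
Q(u_{k,l},u_{k,l+1},z_{k,l},z_{k,l+1};\beta,\lambda)=0
\end{equation}
are compatible, and $z$ is again a solution of \eqref{eq}. Write them as $z_{k,l}=U_{k,l}(z_{k+1,l})$ and $z_{k,l+1}=V_{k,l}(z_{k,l})$, with M\"obius maps $U$ and $V$. Compatibility means that
\begin{equation}\label{zc}
V_{k,l}\circ U_{k,l}=U_{k,l+1}\circ V_{k+1,l}.
\end{equation}

Put $\lambda=\alpha+\sigma\epsilon$, with a constant $\sigma\ne0$, and omit the index $l$ when it is fixed. By (P1), $V_k=T_k+O(\epsilon)$. By (P3), the first polynomial in \eqref{BT} is an invertible power series in $\epsilon$ times
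\[
(z_k-B_k)(z_{k+1}-C_k)+\epsilon A_k,\qquad B_k=u_{k+1}+O(\epsilon),\quad C_k=u_k+O(\epsilon).
\]
The coefficients of all these series are polynomials in $u_k,u_{k+1}$. The biquadratic of the displayed expression is $-\epsilon A_k$, so by (P3) we can choose $\sigma$ such that $A_k=h_k+O(\epsilon)$. Thus
\[
U_k(z)=B_k-\frac{\epsilon A_k}{z-C_k}.
\]
The equations $z_k=U_k(z_{k+1})$ determine recursively a unique formal solution
\begin{equation}\label{formal}
z_k=u_{k+1}+\sum_{n\ge1}\epsilon^nz_k^{(n)} .
\end{equation}
We have $U_k'(z_{k+1})=\epsilon\, r_{k+1}+O(\epsilon^2)$. By induction, $z_k^{(n)}$ depends only on $u_k,\dots,u_{k+n+1}$, and
\begin{equation}\label{ztop}
\partial z_k^{(n)}/\partial u_{k+n+1}=r_{k+1}\cdots r_{k+n}.
\end{equation}
By \eqref{zc}, the series $V_{k,l}(z_{k,l})=u_{k+1,l+1}+O(\epsilon)$ solve the same equations on row $l+1$. By uniqueness they equal $z_{k,l+1}$, so \eqref{formal} satisfies both equations \eqref{BT}.

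Now differentiate \eqref{zc} at $z_{k+1,l}$ and take logarithms. This shows that the coefficients of
\begin{equation}\label{gardner}
\sum_{n\ge0}\epsilon^nF^{(n)}_k=\ln V_k'(z_k),\qquad
\sum_{n\ge0}\epsilon^nG^{(n)}_k=\ln A_k-2\ln(z_{k+1}-C_k)
\end{equation}
are conservation laws $\cC_n=(F^{(n)},G^{(n)})$ of type $(n+2,1)$. The first is
\[
F^{(0)}_k=\ln\mu_k,\qquad G^{(0)}_k=\ln r_{k+1}.
\]
By \eqref{ztop}, $\partial G^{(n)}_k/\partial u_{k+n+2}=-2\Delta_{k+1}^{-1}r_{k+2}\cdots r_{k+n+1}$. Therefore \emph{each $\cC_n$ has leading coefficient $-2$}. In the same way, for $n\ge1$,
\begin{equation}\label{Ftop}
\partial^+_{k+n+1,l}F^{(n)}_k=\tau_k\,r_{k+1}\cdots r_{k+n},\qquad \tau_k=\frac{T_k''(u_{k+1})}{T_k'(u_{k+1})}.
\end{equation}
The transposed laws $\bar\cC_n$ have type $(1,n+2)$, and $\bar G^{(0)}=\ln\bar\mu$ with $\bar\mu=-Q_v/Q_w$.

\section{First integrals}

To solve \eqref{det}, we need to know that the equation has no first integrals, however many points they involve. Let $\mathbb K$ be the field of rational functions of the solution. It is generated freely by the values on an infinite cross, and the shifts $\mathbf S_k$, $\mathbf S_l$ are automorphisms of it.

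\begin{lemma}\label{indep}
Let $I$ be a finite interval. For all sufficiently large $L$, the differentials $\dd u_{i,0}$, $\dd u_{i,L}$ $(i\in I)$ are linearly independent over $\mathbb K$.
\end{lemma}

\begin{proof}
Take $I=[0,n]$, and let $\Omega_j$ be the $\mathbb K$-span of $\dd u_{0,j},\dots,\dd u_{n,j}$. A cross with row $j$ shows that $\Omega_a\cap\Omega_b\subset\Omega_j$ whenever $a\le j\le b$. So $\Omega_a\cap\Omega_b$ shrinks as $[a,b]$ grows. Its dimension depends only on $b-a$, and hence it equals $\Omega_\infty=\bigcap_j\Omega_j$ once $b-a$ is large.

Suppose that $\Omega_\infty\ne0$, and consider its reduced echelon basis with respect to the $\dd u_{i,0}$. For large $L$ we have $\Omega_\infty=\Omega_0\cap\Omega_L=\Omega_{-L}\cap\Omega_0$. So the entries of this basis are rational functions on $I\times[0,L]$, and also on $I\times[-L,0]$. They are therefore rational functions on $I\times\{0\}$. Thus $\Omega_\infty$ contains a nonzero form
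\[
\omega=\sum_{i=0}^np_i(u_{0,0},\dots,u_{n,0})\,\dd u_{i,0}.
\]

We evaluate $\omega$ on the usual squared eigenfunctions. Hold $z$ fixed in \eqref{BT} and regard these as equations for $u$. By (P1) and (P2), they define a one-parameter family of solutions of \eqref{eq}. Its tangent $\psi$ is given by
\begin{equation}\label{psi}
\psi_{0,0}=1,\qquad \psi_{x'}/\psi_x=-\tilde Q_{u_x}/\tilde Q_{u_{x'}},
\end{equation}
where $x,x'$ are adjacent vertices and $\tilde Q$ is the polynomial in \eqref{BT} for that edge. So $\psi$ solves the linearization of \eqref{eq}. This is an algebraic identity, and it remains valid for formal series. On row $0$, the $\psi_{i,0}$ are rational functions of $t=z_{0,0}$ and $u_{0,0},\dots,u_{n,0}$, with coefficients meromorphic in $\lambda$. The same is true of
\[
\Pi(t,\lambda)=\sum_{i=0}^np_i\psi_{i,0}.
\]

First expand at $\lambda=\beta$, using the transpose of \eqref{formal}, for which $z_{k,l}=u_{k,l+1}+O(\epsilon)$. On horizontal edges the ratios \eqref{psi} are invertible power series. On a vertical edge, $\tilde Q$ is a constant multiple of $(u_{k,l}-z_{k,l+1})(u_{k,l+1}-z_{k,l})$ up to $O(\epsilon)$, so $\psi_{k,l+1}/\psi_{k,l}=O(\epsilon)$. Hence $\psi_{i,L}=O(\epsilon^L)$. Since $\omega\in\Omega_L$ for every $L$, we get $\omega(\psi)=0$. In other words, $\Pi$ vanishes at a series $t=u_{0,1}+O(\epsilon)$. But $u_{0,1}$ is transcendental over the values on row $0$, so the leading Laurent coefficient of a nonzero $\Pi$ could not vanish at $t=u_{0,1}$. Therefore $\Pi$ is identically zero.

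Now expand at $\lambda=\alpha$, keeping $t$ as an indeterminate. On row $0$ we have $z_{i+1}=C_i-\epsilon A_i/(z_i-B_i)$, so $z_{i+1}=u_i+O(\epsilon)$ for $i\ge0$. By (P3), $\tilde Q_{u_i}$ is invertible and $\tilde Q_{u_{i+1}}=O(\epsilon)$. Thus $\psi_{0,0},\dots,\psi_{n,0}$ have strictly increasing pole orders at $\lambda=\alpha$. Then $\Pi=0$ forces every $p_i$ to vanish, which is a contradiction.
\end{proof}

Call a sequence of functions $p_l$, $l\in\mathbb Z$, \emph{local} if $p_l$ lives on $I\times[l-s,l+s]$ for a fixed finite interval $I$ and a fixed $s$.

\begin{lemma}\label{noint}
Let $p_l$ be a local sequence, and let each hypothesis below hold for all $l$.
\begin{itemize}
\itemsep=0pt
\item[(a)] If $p_{l+1}=p_l$, then $p_l$ is a constant.
\item[(b)] If $\mu_{k,l}^m\,p_{l+1}=p_l$ for a fixed $k$ and a fixed integer $m\neq0$, then $p_l=0$. The same holds with $\nu$ in place of $\mu$.
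\item[(c)] If $p_{l+1}-p_l$ lives on columns $[a,b]$, then so does $p_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Treat (a) as the case $m=0$ of the equation in (b). We may assume that $k=0$ and $0,1\in I$. From $p_0=p_L\prod_{j=0}^{L-1}\mu_{0,j}^m$ with $L\ge s$, we see that $p_0$ lives on rows $\ge0$. Similarly it lives on rows $\le0$, and hence on $I\times\{0\}$. In the same way, $p_l$ lives on $I\times\{l\}$. For $m=0$, Lemma~\ref{indep} and $\dd p_0=\dd p_L$ give (a).

Let $m\ne0$ and $p_0\neq0$. Choose $L$ as in Lemma~\ref{indep} for the interval $I\cup(I+1)$. On an open set,
\[
m\sum_{j=0}^{L-1}\dd F^{(0)}_{0,j}=\dd\ln p_0-\dd\ln p_L .
\]
So the rational form on the left is linearly dependent on the $\dd u_{i,0}$ and $\dd u_{i,L}$ $(i\in I)$ at each point of an open set, and therefore over $\mathbb K$. Thus $\sum_j\dd F^{(0)}_{0,j}=\omega_0-\omega_L$, where $\omega_j$ is a $\mathbb K$-combination of the $\dd u_{i,j}$, $i\in I$. Apply $\mathbf S_k-\mathbf{id}$ and use the law $\cC_0$. The left side becomes $\dd G^{(0)}_{0,0}-\dd G^{(0)}_{0,L}$, and Lemma~\ref{indep} gives
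\[
\dd G^{(0)}_{0,0}=(\mathbf S_k-\mathbf{id})\,\omega_0 .
\]
The map $\sum a_i\,\dd u_{i,0}\mapsto\sum\mathbf S_k^{-i}a_i$ annihilates the right side. The image of the left side has derivative $-2\Delta_{1,0}^{-2}\neq0$ with respect to $u_{2,0}$. This contradiction proves (b) for $\mu$, and reflection gives it for $\nu$.

For (c), suppose that the sequence lives on columns $[a',b']\supset[a,b]$, with $b'>b$. By \eqref{rows}, the local sequence $\partial^+_{b',l}p_l$ satisfies the equation in (b) with $m=1$, so it vanishes. Hence column $b'$ can be dropped. The left end is treated in the same way.
\end{proof}

Two consequences follow for laws of type $(M,N)$ with $M\ge2$. First, by \eqref{det} and part (a), \emph{the leading coefficient is a sequence of constants $c_k$}. Second, \emph{a trivial law has $c_k=0$}. Indeed, by part (c), the function $f_{k,l}$ in \eqref{triv} lives on columns $[k,k+M-1]$, so $\partial^-_{k,l}\partial^+_{k+M,l}G_{k,l}=0$.

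\section{Three-point conservation laws}

A five-point law will be reduced to a three-point pair whose divergence is logarithmic. In this section we find an obstruction to the existence of such pairs. Suppose that $(F,G)$ has type $(1,1)$ and that, on each face,
\begin{equation}\label{source}
D_{k,l}=\rho_u\ln Q_u+\rho_y\ln Q_y+\rho_v\ln Q_v+\rho_w\ln Q_w ,
\end{equation}
where the $\rho$'s depend only on $k,l$.

\medskip\noindent\emph{Step 1: the form of $F$ and $G$.}
Fix $k$ and put $q_l(u,y)=h(u,y)\,\partial_uG_{k,l}(u,y)$. Use $(u,y,v)$ as coordinates on the face, so that $w=T(y)$ and $\mu=T'(y)$. By \eqref{prod},
\[
h(u,y)\,\partial^-_{k,l}=h(u,y)\,\partial_u-d(y,v)\,\partial_v .
\]
Also by \eqref{prod}, $D_{k,l}$ is a combination of $\ln h(u,y)$, $\ln g(u,v)$, $\ln g(y,w)$ and $\ln d(y,v)$. The displayed operator maps each of these, and each of $F_{k,l}(u,v)$ and $F_{k+1,l}(y,w)$, to a polynomial of degree at most two in $y$. Apply it to \eqref{div}, and use $\nu\,h(u,y)=h(v,w)/\mu$. We find that
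\[
\frac{q_{l+1}(v,T(y))}{T'(y)}-q_l(u,y)
\]
is a polynomial of degree at most two in $y$. Now differentiate three times with respect to $y$, using the classical identity $(q(T)/T')'''=q'''(T)\,T'^2$ for M\"obius maps (Bol's identity). This gives $\mu^2q_{l+1}'''=q_l'''$, where primes refer to the second argument. By Lemma~\ref{noint}(b), $q_l'''=0$.

The form \eqref{source} is preserved by reflection and transposition. So $h\,\partial_yG$ has degree at most two in $u$, and the corresponding statements hold for $F$, with $g$ in place of $h$.

\medskip\noindent\emph{Step 2: a deformation of $Q$.}
From now on we work on one face, with $(x_1,x_2,x_3,x_4)=(u,y,w,v)$. For a permutation $(i,j,a,b)$ of $(1,2,3,4)$, put $h_{ij}=Q_aQ_b-QQ_{ab}$, where subscripts on $Q$ denote derivatives. Let
\[
2\gamma=\rho_y+\rho_v-\rho_u-\rho_w .
\]
By \eqref{prod}, $D-\gamma\ln h_{13}$ is a combination of the logarithms of the four edge biquadratics. Thus \eqref{div} says that a function
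\[
\Psi=\sum_{i<j}f_{ij}(x_i,x_j),\qquad f_{13}=-\gamma\ln h_{13},\qquad f_{24}=0,
\]
vanishes on $Q=0$. Write $f_{ji}=f_{ij}$. By Step 1, each $q_{ij}=h_{ij}\,\partial_if_{ij}$ is a polynomial of degree at most two in $x_j$. It follows that
\[
J^i=\sum_{j\ne i}\Big(q_{ij}Q_j-\tfrac12Q\,\partial_jq_{ij}\Big)
\]
is affine in each variable other than $x_i$. On $Q=0$ we have $\partial_i\Psi=\Lambda Q_i$ for some function $\Lambda$, and $\partial_i\Psi=\sum_{j\neq i} q_{ij}/h_{ij}$. Hence $J^i=\Lambda Q_1Q_2Q_3Q_4$ on $Q=0$, for every $i$.

Denote the first variation of $h_{ij}$ under $Q\mapsto Q+\epsilon J$ by
\[
\dot h_{ij}[J]=J_aQ_b+J_bQ_a-JQ_{ab}-QJ_{ab}.
\]
For $J=J^i$, substitution shows that the terms with $q_{ia}$ and $q_{ib}$ contribute nothing; they are infinitesimal unimodular M\"obius transformations of $x_a$ and $x_b$. The term with $q_{ij}$ gives
\begin{equation}\label{var}
\dot h_{ij}[J^i]=q_{ij}\,\partial_jh_{ij}-h_{ij}\,\partial_jq_{ij}=-h_{ij}^2\,\partial_i\partial_jf_{ij},
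\end{equation}
which is symmetric in $i$ and $j$. The difference $J^i-J^j$ is affine in $x_a$ and in $x_b$, and it vanishes on $Q=0$. So it equals $\theta(x_i,x_j)Q$ for some $\theta$. Then \eqref{var} gives $0=\dot h_{ij}[\theta Q]=2\theta h_{ij}$, so $\theta=0$. Therefore the four $J^i$ coincide with one polynomial $J$ that is affine in all four variables. Since $h_{13}=d$, equation \eqref{var} yields
\begin{equation}\label{diag}
\dot h_{24}[J]=0,\qquad \dot h_{13}[J]=\gamma\,(d\,\partial_1\partial_3d-\partial_1d\,\partial_3d).
\end{equation}

\medskip\noindent\emph{Step 3: invariants.}
A biquadratic $H(x,y)$ has the invariants
\[
i_2=2HH_{xxyy}-2H_xH_{xyy}-2H_yH_{xxy}+2H_{xx}H_{yy}+H_{xy}^2
\]
and $i_3$, the determinant of its $3\times3$ coefficient matrix. By \cite[Lemma 1]{ABS09}, for \emph{any} polynomial that is affine in each of four variables, the biquadratics $h_{ij}$ and $h_{ab}$ have the same $i_2$ and the same $i_3$. Apply this to $Q+\epsilon J$. By \eqref{diag}, the first variations of $i_2(h_{13})$ and $i_3(h_{13})$ vanish.

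Take the basis $e_1=\frac12(1-x^2)$, $e_2=\frac{\mathrm i}2(1+x^2)$, $e_3=x$. It is orthonormal for the quadratic form $p'^2-2pp''$, and $e_1e_2'-e_1'e_2=\mathrm ie_3$, together with the cyclic permutations of this relation. Write $d=\sum m_{ab}e_a(x_1)e_b(x_3)$, where the matrix $m$ is symmetric. In this basis $i_2=\tr(m^{\mathsf T}m)$, $i_3$ is a nonzero multiple of $\det m$, and \eqref{diag} becomes $\dot m=-\gamma\cof m$, with $\cof m$ the matrix of cofactors. If $\gamma\ne0$, the two conditions on the invariants are
\[
m_1m_2m_3=0,\qquad m_1^2m_2^2+m_2^2m_3^2+m_3^2m_1^2=0,
\]
where $m_1,m_2,m_3$ are the eigenvalues of $m$. So zero is a multiple eigenvalue.

It follows that $\ker m$ contains a vector $\xi\ne0$ with $\xi^{\mathsf T}\xi=0$. This is clear if $\dim\ker m\ge2$. Otherwise $\ker m$ is spanned by a vector $\xi=m\xi'$, and $\xi^{\mathsf T}\xi=\xi'^{\mathsf T}m\xi=0$. Any such $\xi$ is proportional either to $(e_1,e_2,e_3)(x_0)$ for some $x_0$, or to the vector of coefficients of $x^2$ in $(e_1,e_2,e_3)$. So either $d(\,\cdot\,,x_0)\equiv0$ or $d$ has degree less than two in its second argument. Both contradict (P4). Hence $\gamma=0$, and we have proved the following result.

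\begin{proposition}\label{three}
If a pair of type $(1,1)$ has divergence \eqref{source}, then $\rho_u+\rho_w=\rho_y+\rho_v$ on every face.
\end{proposition}

\section{Five-point conservation laws}

A law of type $(2,2)$ has a leading coefficient $c_k$ and a transposed leading coefficient $\bar c_l$. Consider the pair
\[
\hat F=F+\tfrac12c_{k-1}F^{(0)}+\tfrac12\bar c_l\bar F^{(0)},\qquad
\hat G=G+\tfrac12c_kG^{(0)}+\tfrac12\bar c_{l-1}\bar G^{(0)} .
\]
Both of its leading coefficients vanish. By \eqref{weight}, its divergence is
\[
\tfrac12(c_k-c_{k-1})\ln\frac{Q_y}{Q_w}+\tfrac12(\bar c_l-\bar c_{l-1})\ln\frac{Q_v}{Q_w},
\]
which lives on a single face. Lemma~\ref{lower} reduces the pair to type $(1,2)$. The family $f$ used there lives on two rows, so the transposed leading coefficient remains zero. The transposed lemma then reduces the pair to type $(1,1)$, with the same divergence. By Proposition~\ref{three},
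\[
(c_k-c_{k-1})+(\bar c_l-\bar c_{l-1})=0\qquad\text{for all }k,l .
\]
Therefore there are constants $a,\bar a,a_*$ such that
\begin{equation}\label{affine}
c_k=-2(a+a_*k),\qquad \bar c_l=-2(\bar a-a_*l).
\end{equation}

The constant $a_*$ is realized by the following form of the non-autonomous law of \cite{RH05,RH07}:
\begin{equation}\label{star}
\cC_*:\qquad
\begin{aligned}
F&=(k-1)F^{(0)}-l\bar F^{(0)}+\tfrac12\ln g(u_{k,l},u_{k,l+1}),\\
G&=kG^{(0)}-(l-1)\bar G^{(0)}-\tfrac12\ln h(u_{k,l},u_{k+1,l}).
\end{aligned}
\end{equation}
Indeed, by \eqref{weight} the first two terms of $F$ and $G$ have divergence $\ln(Q_y/Q_v)$. By \eqref{prod} the last terms have divergence $\ln(Q_v/Q_y)$. The leading coefficients of $\cC_*$ are $c_k=-2k$ and $\bar c_l=2l$.

Subtracting $a\,\cC_0+\bar a\,\bar\cC_0+a_*\cC_*$ from the original law leaves a law with both leading coefficients zero. Two applications of Lemma~\ref{lower} give the result of this section.

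\begin{proposition}\label{five}
Every law of type $(2,2)$ is equivalent to $a\,\cC_0+\bar a\,\bar\cC_0+a_*\cC_*$ plus a three-point law, where the constants are given by \eqref{affine}.
\end{proposition}

\section{Higher conservation laws}

Let $(F,G)$ be a law of type $(M,N)$ with $M\ge3$ and leading coefficient $c_k$. We show that $c_k$ does not depend on $k$. Put $n=M-2$. The pair
\[
\big(F+\tfrac12c_{k-1}F^{(n)},\ G+\tfrac12c_kG^{(n)}\big)
\]
has zero leading coefficient. Its divergence $\frac12(c_k-c_{k-1})F^{(n)}_{k,l}$ lives on columns $[k,k+M-1]$. By Lemma~\ref{lower}, we may replace it by a pair of type $(M-1,N)$ with the same divergence. Let $\hat c_{k,l}$ be the leading coefficient of this new pair; it is defined because $M-1\ge2$. By \eqref{det} and \eqref{Ftop},
\[
\hat c_{k,l+1}-\hat c_{k,l}=\tfrac12(c_k-c_{k-1})\,\Delta_{k+1,l}^2\,\partial^-_{k,l}\big(\tau_{k,l}\,r_{k+1,l}\big).
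\]

Suppose that $c_k\ne c_{k-1}$ for some $k$, which we may take to be $0$. The local sequence $R_l=\hat c_{0,l}/(c_0-c_{-1})$ satisfies
\[
R_{l+1}-R_l=\tfrac12\,\partial^-_{0,l}(\tau_{0,l}h_{0,l})+\frac{\tau_{0,l}h_{0,l}}{\Delta_{1,l}} .
\]
By Lemma~\ref{noint}(c), $R_l$ lives on columns $[0,2]$. The first term on the right lives on columns $[0,1]$, so applying $\partial^+_{2,l}$ gives
\[
\mu_{1,l}\,\partial^+_{2,l+1}R_{l+1}-\partial^+_{2,l}R_l=-\tau_{0,l}\,r_{1,l}.
\]
Put $p_l=r_{1,l}^{-1}\,\partial^+_{2,l}R_l$. By the last identity in \eqref{ids},
\begin{equation}\label{conn}
\mu_{0,l}\,p_{l+1}-p_l=-\tau_{0,l}.
\end{equation}
We already know one local solution of this equation. The logarithmic derivative of \eqref{mob} with respect to $y$, at $y=u_{1,l}$ and $x=u_{-1,l}$, is
\[
\tau_{0,l}=\frac{2\mu_{0,l}}{\Delta_{0,l+1}}-\frac2{\Delta_{0,l}},
\]
so $-2/\Delta_{0,l}$ solves \eqref{conn}. By Lemma~\ref{noint}(b), the local solution is unique, and hence
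\[
p_l=-\frac{2}{u_{1,l}-u_{-1,l}} .
\]
This depends on $u_{-1,l}$, whereas $p_l$ lives on columns $[0,2]$. The contradiction shows that $c_k$ is a constant $c$. Lemma~\ref{lower} now applies to the law $(F,G)+\frac12c\,\cC_{M-2}$, with the following result.

\begin{proposition}\label{high}
For $M\ge3$, every law of type $(M,N)$ is equivalent to a multiple of $\cC_{M-2}$ plus a law of type $(M-1,N)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{high} and its transpose reduce a law of type $(M,N)$ to type $(\min(M,2),\min(N,2))$, modulo the stated Gardner laws. Proposition~\ref{five} completes the reduction. If $N=1$ then $\bar c_l=0$, so $\bar a=a_*=0$ in \eqref{affine}; the case $M=1$ is similar.

For independence, suppose that a combination of the listed laws and a three-point law is trivial. Let $n$ be the largest index for which $\cC_n$ occurs. If $n\ge1$, the combination has type $(n+2,N')$ for some $N'$ and a nonzero leading coefficient, which is impossible for a trivial law. So it has type $(2,N')$, with leading coefficient $-2(a+a_*k)$, where $a$ and $a_*$ are the coefficients of $\cC_0$ and $\cC_*$. Hence $a=a_*=0$. The transposed argument removes the $\bar\cC_n$.
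\end{proof}

For dKdV, the space $\CL(1,1)$ has dimension four \cite{RH05}, so the count is explicit.

\begin{corollary}
For $n\ge2$, dKdV has exactly $2n+3$ independent nontrivial $(2n+1)$-point conservation laws.
\end{corollary}

For $n=2$ this recovers the seven laws of \cite{RH05}. For $n=3$ there are exactly two more, the first Gardner laws beyond the logarithmic ones \cite{RS}:
\begin{align*}
8.~~&F=\frac1{(u_{k+2,l}-u_{k,l})(u_{k+1,l}-u_{k,l+1})},&
G&=\frac1{(u_{k+2,l}-u_{k,l})(u_{k+3,l}-u_{k+1,l})},\\
9.~~&F=\frac1{(u_{k,l+2}-u_{k,l})(u_{k,l+3}-u_{k,l+1})},&
G&=\frac1{(u_{k,l+2}-u_{k,l})(u_{k,l+1}-u_{k+1,l})}.
\end{align*}

\section{Conclusion and outlook}

We have established the following for every ABS equation with constant parameters.
\begin{itemize}
\itemsep=0pt
\item The three-point laws, the two Gardner hierarchies and the law $\cC_*$ span all local conservation laws. In particular, recursion operators, master symmetries and Lax pairs cannot produce a local law outside this span.
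\item For $M,N\ge2$, there are exactly $M+N-1$ independent laws of type $(M,N)$ modulo three-point laws.
\item Modulo three-point laws and autonomous laws, $\cC_*$ is the only law that depends explicitly on $k$ and $l$.
\item There are no nonconstant first integrals of any order.
\end{itemize}
The argument does not cover lattice parameters that vary with $k$ and $l$, because \eqref{ids} and Lemmas~\ref{indep} and~\ref{noint} use translation invariance. Nor does it address nonlocal conservation laws. On the other hand, Lemma~\ref{lower} uses nothing special about the ABS list, so the same reduction may be useful for other quad-graph equations whose first integrals are known.

\begin{thebibliography}{99}
\small\itemsep=0pt

\bibitem{ABS03} Adler V.E., Bobenko A.I., Suris Yu.B., Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.

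\bibitem{ABS09} Adler V.E., Bobenko A.I., Suris Yu.B., Discrete nonlinear hyperbolic equations. Classification of integrable cases, \emph{Funct. Anal. Appl.} \textbf{43} (2009), 3--17, arXiv:0705.1663.

\bibitem{GH} Grant T.J., Hydon P.E., Characteristics of conservation laws for difference equations, \emph{Found. Comput. Math.} \textbf{13} (2013), 667--692, arXiv:1212.4083.

\bibitem{Hi} Hietarinta J., Searching for CAC-maps, \emph{J. Nonlinear Math. Phys.} \textbf{12} (2005), suppl.~2, 223--230.

\bibitem{Hy} Hydon P.E., Conservation laws of partial difference equations with two independent variables, \emph{J. Phys. A} \textbf{34} (2001), 10347--10355.

\bibitem{LY} Levi D., Yamilov R.I., The generalized symmetry method for discrete equations, \emph{J. Phys. A} \textbf{42} (2009), 454012, arXiv:0902.4421.

\bibitem{MWX} Mikhailov A.V., Wang J.P., Xenitidis P., Recursion operators, conservation laws and integrability conditions for difference equations, \emph{Theoret. and Math. Phys.} \textbf{167} (2011), 421--443, arXiv:1004.5346.

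\bibitem{Ra} Rasin A.G., Infinitely many symmetries and conservation laws for quad-graph equations via the Gardner method, \emph{J. Phys. A} \textbf{43} (2010), 235201, arXiv:1001.0724.

\bibitem{RS} Rasin A.G., Schiff J., Infinitely many conservation laws for the discrete KdV equation, \emph{J. Phys. A} \textbf{42} (2009), 175205, arXiv:0901.0390.

\bibitem{RH05} Rasin O.G., Hydon P.E., Conservation laws of discrete Korteweg--de Vries equation, \emph{SIGMA} \textbf{1} (2005), 026, nlin.SI/0512021.

\bibitem{RH07} Rasin O.G., Hydon P.E., Conservation laws for integrable difference equations, \emph{J. Phys. A} \textbf{40} (2007), 12763--12773.

\bibitem{Xe} Xenitidis P., Symmetries and conservation laws of the ABS equations and corresponding differential-difference equations of Volterra type, \emph{J. Phys. A} \textbf{44} (2011), 435201, arXiv:1105.4779.

\bibitem{ZCS} Zhang D.-J., Cheng J.-W., Sun Y.-Y., Deriving conservation laws for ABS lattice equations from Lax pairs, \emph{J. Phys. A} \textbf{46} (2013), 265202, arXiv:1210.3454.

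\end{thebibliography}

\end{document}
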